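\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}

\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gb}{\boldsymbol{G}}
\newcommand{\F}{\mathbb F}
\newcommand{\ku}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\toba}{\mathfrak B}
\newcommand{\qb}{\mathfrak q}
\newcommand{\trid}{\triangleright}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Semisimple classes in $\PSL_n(q)$]
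{A short proof of the collapse theorem\\ for semisimple classes in $\PSL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Andruskiewitsch, Carnovale and Garc\'ia proved that the non-trivial
reducible semisimple classes in $\PSL_n(q)$, $n>2$, and certain
semisimple classes in $\PSL_2(q)$, support only infinite-dimensional
Nichols algebras. We give a short proof. Their case analysis is replaced
by an elementary lemma on two cosets of a subgroup, applied to two
choices of block matrices. We also recover their application to pointed
Hopf algebras over $\PSL_n(q)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $q$ be a power of a prime $p$. To classify the finite-dimensional
complex pointed Hopf algebras with group $\PSL_n(q)$, one has to decide
which conjugacy classes can support a finite-dimensional Nichols algebra.
A class $\Oc$ \emph{collapses} if $\dim\toba(\Oc,\qb)=\infty$ for all
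finite faithful $2$-cocycles $\qb$ \cite[Definition 2.2]{AFGV}.
An element of $\PSL_n(q)$, or its class, is \emph{semisimple} if its order
is prime to $p$. It is \emph{irreducible} if its lifts to $\SL_n(q)$ have
irreducible characteristic polynomial, and \emph{reducible} otherwise.

The purpose of this note is to give a short proof of the following theorem
of Andruskiewitsch, Carnovale and Garc\'ia \cite[Theorem 1.1]{ACG3}.

\begin{theorem}\label{thm:main}
Let $\Oc\neq\{e\}$ be a semisimple class of $\PSL_n(q)$. Suppose that
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $n>2$ and $\Oc$ is reducible, or
\item $n=2$, $q\notin\{2,3,4,5,9\}$ and $\Oc$ does not occur in
Table \ref{tab:exc}.
\end{enumerate}
Then $\Oc$ is of type C, and therefore it collapses.
\end{theorem}

\begin{table}[ht]
\caption{The excluded semisimple classes of $\PSL_2(q)$.}\label{tab:exc}
\begin{center}
\begin{tabular}{|c|c|}
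\hline $q$ & class \\
\hline\hline
even, not a square & irreducible, of order $3$\\
\hline
arbitrary & irreducible, of order $>3$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
Classes of type C collapse by Theorem \ref{thm:C}. The reducible classes
are of type C by Proposition \ref{prop:reducible}. There remain the
irreducible classes of $\PSL_2(q)$ outside the table. Either they have
order $2$, so that $q\geq7$ is odd, or they have order $3$ and $q$ is odd
or a square. Lemmata \ref{lem:two} and \ref{lem:three} deal with these.
\end{proof}

The hypothesis $\Oc\neq\{e\}$ is tacit in \cite{ACG3}; a one-point rack
does not collapse. It is also shown there that the classes in the table
are beyond the reach of the criteria of types C, D and F. That is a
separate statement, which we neither use nor reprove.

\subsection{}
In \cite[\S 3.4]{ACG3} the reducible classes are distributed among nine
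lemmata, according to the number and sizes of the irreducible blocks, the
action of scalars on them, and the value of $q$. The proofs combine the
criteria of types C and D, the normal subgroups of $\GL_d(q)$, the
conjugacy of maximal tori, and matrix computations in $\SL_4(q)$.
The theorem was later extended to small $q$, and to irreducible classes
with $n$ composite, in \cite[Theorem I]{ACG7}. Other Chevalley groups are
treated in \cite{AC}.

Our proof rests on Lemma \ref{lem:cosets}: a class is of type C if it
contains two distinct commuting elements that act without non-trivial
fixed points on the same subgroup $N\neq\{e\}$. Given a reducible matrix
$\diag(A,B,C)$, we get the second element either by replacing $A$ with
$A^q$, or by exchanging $A$ and $B$. In both cases $N$ consists of block
unitriangular matrices. This fails only for an involution in a subgroup
$\PSL_2(q)$ or $\PSL_2(q^2)$, and there a dihedral group or $\mathbb S_4$
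finishes the proof.

As in \cite{ACG3}, the deep input is the rank two classification of
Heckenberger and Vendramin \cite{HV}. Beyond it and the basic properties
of Nichols algebras, the proof of Theorem \ref{thm:main} uses linear
algebra and the existence of some classical subgroups of $\PSL_2(q)$.
No result of \cite{ACG3} is assumed.

Several ideas come from earlier work. The criterion of type C and its
deduction from \cite{HV} are due to \cite{ACG3}. So are the passage from
$A$ to $A^q$, the use of unipotent cosets for matrices with an eigenvalue
in $\F_q$, and the use of dihedral groups and $\mathbb A_4$ when $n=2$.
For $\mathbb S_4$, see \cite[Lemma 2.12]{ACG3} and \cite[\S 2.2]{ACG7}.
The closest relative of Lemma \ref{lem:cosets} is the criterion of
\cite[\S 2.2]{AC}, where two commuting elements normalize a quasi-simple
subgroup. The cosets in our lemma are affine racks when $N$ is abelian;
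such subracks appear in \cite[\S 2.3]{AC}, and unions of two affine racks
in \cite{AFGV}. What we add is that pairs of unipotent cosets handle all
block structures at once, provided that the field $\F_q[A]$ is allowed as
a parameter space. The same field turns the one difficult class of
$\PSL_4(q)$ into a question about $\PSL_2(q^2)$.

\subsection{}
For completeness, Section \ref{sec:hopf} deduces the application to Hopf
algebras \cite[Theorem 1.2]{ACG3}. Like the original deduction, it relies
on known results about non-semisimple classes and abelian subracks.

\begin{theorem}\label{thm:hopf}
Let $\Gb=\PSL_n(q)$.
\begin{enumerate}[leftmargin=*]
\item Let $n\geq3$ and $(n,q)\neq(3,2)$. Suppose that $n$ is odd, or that
$q$ is even, or that $q\equiv1\bmod4$ and the $2$-part of $n$ divides
$q-1$. Then $\ku\Gb$ is the only finite-dimensional pointed Hopf algebra
with group $\Gb$, up to isomorphism.
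\item Let $n=2$ and $q>3$. If $\dim\toba(\Oc_x,\rho)<\infty$ for some
$x\in\Gb$ and $\rho\in\Irr C_{\Gb}(x)$, then $q\equiv3\bmod4$ and $x$ is
irreducible of even order greater than $2$.
\end{enumerate}
\end{theorem}

The pairs in (1) form the family $\mathcal F$ of \cite{ACG3}. The parity
conditions were subsequently removed in \cite[Theorem III]{ACG7}.

\subsection*{Notation}
We write $x\trid y=xyx^{-1}$, $\Oc_x$ for the class of $x$, and $C_N(x)$
for the set of elements of $N$ commuting with $x$. The characteristic
polynomial of a matrix $A$ is $\chi_A\in\F_q[t]$. Yetter-Drinfeld modules
are complex and finite-dimensional. If $M=\bigoplus_g M_g$ is one, then
$\supp M=\{g: M_g\neq0\}$, the braiding is
$c(v\otimes w)=g\cdot w\otimes v$ for $v\in M_g$, and $\toba(M)$ is the
Nichols algebra.

\section{Preliminaries on racks}

\subsection{Racks and cocycles}\label{subsec:racks}
Our racks are subsets of groups, closed under $\trid$. A $2$-cocycle on a
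finite rack $X$ is a map $\qb\colon X\times X\to\GL_k(\ku)$ such that the
operators
\[
g_x(e_y\otimes v)=e_{x\trid y}\otimes\qb_{x,y}v
\qquad\text{on } M=\ku X\otimes\ku^k
\]
satisfy $g_xg_y=g_{x\trid y}g_x$. It is \emph{finite} if the group
$\Gamma=\langle g_x: x\in X\rangle$ is finite, and \emph{faithful} if
$x\mapsto g_x$ is injective. For a faithful cocycle, the grading
$M_{g_x}=e_x\otimes\ku^k$ makes $M$ a Yetter-Drinfeld module over $\Gamma$
with support isomorphic to $X$, and $\toba(X,\qb)=\toba(M)$.

\subsection{Racks of type C}
We need the following part of the classification in rank two.

\begin{theorem}\label{thm:HV}\cite[Theorem 2.1]{HV}
Let $V$ and $W$ be simple Yetter-Drinfeld modules over a non-abelian group
generated by $\supp(V\oplus W)$. If $c^2\neq\id$ on $V\otimes W$ and
$\dim\toba(V\oplus W)<\infty$, then $(\dim V,\dim W)$ is, up to order, one
of $(1,3)$, $(1,4)$, $(2,2)$, $(2,3)$, $(2,4)$. \qed
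\end{theorem}

\begin{definition}\label{def:C}\cite[\S 2.2]{ACG3}
A conjugacy class $\Oc$ of a finite group is \emph{of type C} if it
contains two distinct conjugacy classes $R$ and $S$ of a subgroup $H$ such
that
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item $R\cup S$ generates $H$;
\item some element of $R$ does not commute with some element of $S$;
\item $\min\{|R|,|S|\}>2$ or $\max\{|R|,|S|\}>4$.
\end{enumerate}
\end{definition}

In particular, a class is of type C as soon as it contains a class of
type C of a subgroup. The next result is \cite[Theorem 2.9]{ACG3}; we
include its short proof.

\begin{theorem}\label{thm:C}
Let $\Oc$ be of type C. If $M$ is a Yetter-Drinfeld module over any group
and $\supp M$ has a subrack isomorphic to $\Oc$, then
$\dim\toba(M)=\infty$. In particular, $\Oc$ collapses.
\end{theorem}

\begin{proof}
By (i), the permutations $y\trid(\cdot)$, $y\in R\cup S$, generate a group
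whose orbits on $R\cup S$ are $R$ and $S$. Hence the copies $R'$, $S'$ of
$R$, $S$ in $\supp M$ are conjugacy classes of $K=\langle R'\cup S'\rangle$.
Choose simple Yetter-Drinfeld submodules over $K$,
\[
V\subseteq\bigoplus_{g\in R'}M_g,\qquad W\subseteq\bigoplus_{h\in S'}M_h .
\]
Their supports are $R'$ and $S'$, so $\dim V\geq|R|$ and $\dim W\geq|S|$.
By (ii) there are $g\in R'$ and $h\in S'$ with $g\trid h\neq h$. Thus $K$
is not abelian, and $c^2\neq\id$ because $c^2$ sends $V_g\otimes W_h$ into
$V\otimes W_{g\trid h}$. By (iii) and Theorem \ref{thm:HV}, the subalgebra
$\toba(V\oplus W)$ of $\toba(M)$ is infinite-dimensional. The last claim
follows from \S\ref{subsec:racks}.
\end{proof}

\subsection{Pairs of cosets}

\begin{lema}\label{lem:cosets}
Let $r\neq s$ be commuting elements of a conjugacy class $\Oc$ of a finite
group. Suppose that $r$ and $s$ normalize a subgroup $N\neq\{e\}$ with
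$C_N(r)=C_N(s)=\{e\}$. Then $\Oc$ is of type C.
\end{lema}

\begin{proof}
Let $H=N\langle r,s\rangle$. Since $H/N$ is abelian, the $H$-class of $r$
lies in $Nr$. It contains the $|N|$ distinct elements $u\trid r$,
$u\in N$, so it equals $Nr$. Likewise $Ns$ is the $H$-class of $s$.
These two cosets generate $H$. They are distinct, for otherwise
$rs^{-1}\in C_N(s)=\{e\}$.

Take $u\in N$, $u\neq e$. As $s$ commutes with $r$ but not with $u$, it
does not commute with $ur$. Finally $e$, $u$ and $r\trid u$ are distinct,
so $|Nr|=|Ns|=|N|\geq3$.
\end{proof}

\section{Semisimple classes in $\PSL_n(q)$}

In the rest of the paper $\pi\colon G=\SL_n(q)\to\Gb=\PSL_n(q)$ is the
quotient map.

\subsection{Semisimple matrices}\label{subsec:matrices}
If $A\in\GL_d(q)$ is irreducible, then $\F_q[A]$ is a field with $q^d$
elements. Its Frobenius automorphism sends $A$ to $A^q$. Hence
$\chi_{A^q}=\chi_A$, and $A^q\neq A$ when $d>1$.

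The lifts to $G$ of a semisimple element of $\Gb$ have order prime to $p$.
By Maschke's theorem, such a matrix $T$ is similar to
$\diag(T_1,\dots,T_k)$, with irreducible \emph{blocks} $T_i$ whose
characteristic polynomials are the irreducible factors of $\chi_T$.

\begin{lema}\label{lem:conj}
Semisimple elements of $G$ with the same characteristic polynomial are
conjugate in $G$.
\end{lema}

\begin{proof}
They are conjugate in $\GL_n(q)$ to the same matrix
$\diag(T_1,\dots,T_k)$. Its centralizer contains $\diag(Z,1,\dots,1)$ for
all $Z\in\F_q[T_1]^\times$. The determinant of $Z$ is its norm, which takes
every value in $\F_q^\times$. So the conjugating matrix can be adjusted to
have determinant $1$.
\end{proof}

\subsection{Elements of order $2$ and $3$ in $\PSL_2(q)$}
For $q\geq5$ odd, $\PSL_2(q)$ contains dihedral groups of orders $q-1$ and
$q+1$ and a copy of $\mathbb A_4$. It contains $\mathbb S_4$ if
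$q^2\equiv1\bmod16$. See \cite[Chapter 3, Theorems 6.25 and 6.26]{Su}.

\begin{lema}\label{lem:two}
If $q\geq7$ is odd, then the involutions of $\PSL_2(q)$ form one class,
which is of type C.
\end{lema}

\begin{proof}
A lift of an involution is not scalar and has square $\pm1$ and
determinant $1$. So its characteristic polynomial is $t^2+1$, and
Lemma \ref{lem:conj} gives the first claim.

If $q\geq11$, then one of $q\pm1$ equals $4m$ with $m\geq3$. Let $H$ be a
dihedral subgroup of order $4m$. It is generated by two non-commuting
reflections, whose $H$-classes $R$ and $S$ are distinct and have $m$
elements each. If $q=7$ or $9$, let $H\simeq\mathbb S_4$, and let $R$ and
$S$ be the classes of $(12)$ and $(13)(24)$. They have $6$ and $3$
elements, they generate $H$, and the two given elements do not commute.
In both cases Definition \ref{def:C} is satisfied.
\end{proof}

\begin{lema}\label{lem:three}
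If $p\neq3$, then the elements of order $3$ in $\PSL_2(q)$ form one class.
It is reducible if $q$ is a square, and of type C if $q$ is odd.
\end{lema}

\begin{proof}
Such an element has a lift of order $3$, whose characteristic polynomial
is $t^2+t+1$. So there is one class, by Lemma \ref{lem:conj}. The
polynomial splits if $q$ is a square, since then $q\equiv1\bmod3$.
If $q$ is odd, apply Lemma \ref{lem:cosets} inside $\mathbb A_4$, with $N$
the Klein four-group, $r=(123)$ and $s=r^{-1}$.
\end{proof}

\subsection{Reducible classes}

\begin{prop}\label{prop:reducible}
Let $T\in G$ be semisimple, reducible and not scalar, and let
$(n,q)\neq(2,5)$. Then the class $\Oc$ of $\pi(T)$ in $\Gb$ is of type C.
\end{prop}

\begin{proof}
We shall choose commuting semisimple matrices
\[
r=\diag(A,B,C),\qquad s=\diag(A',B',C),
\]
both with characteristic polynomial $\chi_T$. Here $A,A'\in\GL_d(q)$,
$B,B'\in\GL_f(q)$, and $C$ may be absent. By Lemma \ref{lem:conj},
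$\pi(r),\pi(s)\in\Oc$. We shall also choose a non-zero additive group
$\Xc$ of $d\times f$ matrices, and put
\[
N=\left\{\pi\begin{pmatrix}1&X&0\\0&1&0\\0&0&1\end{pmatrix}:X\in\Xc\right\}.
\]
The only unipotent scalar matrix is $1$, so $N\simeq\Xc$. Conjugation by
$r$ and by $s$ is given by
\begin{equation}\label{eq:action}
X\mapsto AXB^{-1},\qquad X\mapsto A'X(B')^{-1}.
\end{equation}
By Lemma \ref{lem:cosets}, $\Oc$ is of type C provided that
$\pi(r)\neq\pi(s)$ and that each map in \eqref{eq:action} preserves $\Xc$
and fixes only $0$ in it.

\smallbreak
\emph{Case 1: $T$ has blocks $A$ and $B$ with $\chi_A\neq\chi_B$, and $A$
has size $d>1$.} Let $C$ collect the other blocks, and take
\[
r=\diag(A,B,C),\qquad s=\diag(A^q,B,C),\qquad \Xc=\F_q^{d\times f}.
\]
If $AX=XB$ or $A^qX=XB$, then $X\chi_A(B)=0$. Since $\chi_A$ and $\chi_B$
are coprime, $\chi_A(B)$ is invertible, so $X=0$. If $s=\lambda r$ with
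$\lambda\in\F_q$, then the second block gives $\lambda=1$ and the first
gives $A^q=A$, which is false. So $\Oc$ is of type C.

\smallbreak
\emph{Case 2: all blocks have size $d=1$, or all have the same
characteristic polynomial, of degree $d>1$.} This covers every $T$ not in
Case 1. If $d=1$, let $A$ and $B$ be two distinct eigenvalues of $T$.
If $d>1$, let $A$ be a block and $B=A^q$; recall that there are at least
two blocks. Either way, $A$ and $B$ are distinct elements of the field
$E=\F_q[A]$, and $T$ is similar to some $\diag(A,B,C)$. Take
\[
r=\diag(A,B,C),\qquad s=\diag(B,A,C),\qquad \Xc=E.
\]
The maps \eqref{eq:action} are the multiplications by $AB^{-1}\neq1$ and
by its inverse in the field $E$, so they fix only $0$. Thus we are done
unless $s=\lambda r$ for some $\lambda\in\F_q$.

Suppose that $s=\lambda r$. Then $\lambda\neq1$, because $A\neq B$, and so
$C$ is absent. From $B=\lambda A$ and $A=\lambda B$ we get $\lambda=-1$.
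Hence $q$ is odd and $r=\diag(A,-A)$. We claim that $A^2=-1$ and
$|E|\geq9$.
\begin{itemize}[leftmargin=*]
\item If $d=1$, then $1=\det r=-A^2$. So $q\equiv1\bmod4$, and $q\neq5$ by
hypothesis.
\item If $d>1$, then $A^q=-A$, so $a=A^2$ lies in $\F_q$. Thus $d=2$ and
$\chi_A=t^2-a$. Now $1=\det r=a^2$, and $a\neq1$ since $\chi_A$ is
irreducible. So $a=-1$, and $|E|=q^2$.
\end{itemize}
Therefore $r=\diag(A,A^{-1})$ belongs to $\SL_2(E)\leq G$, and $\pi(r)$ is
an involution of $\pi(\SL_2(E))\simeq\PSL_2(E)$. By Lemma \ref{lem:two},
its class in this subgroup is of type C. Hence so is $\Oc$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{obs}
No simplicity of $\SL_d(q)$ modulo its centre was used, so blocks of size
$2$ over $\F_2$ and $\F_3$ need no separate argument. For instance, if
$A\in\GL_2(2)$ has order $3$, then Case 2 applied to $\diag(A,A)$ produces
the two classes of $3$-cycles in a subgroup $\mathbb A_4$ of $\SL_4(2)$.
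\end{obs}

\section{Finite-dimensional pointed Hopf algebras over $\PSL_n(q)$}
\label{sec:hopf}

\subsection{Known restrictions}
Let $\toba(\Oc_x,\rho)$ denote the Nichols algebra of the simple
Yetter-Drinfeld module over $\Gb$ attached to $x\in\Gb$ and
$\rho\in\Irr C_{\Gb}(x)$. If all these algebras are infinite-dimensional,
then $\ku\Gb$ is the only finite-dimensional pointed Hopf algebra with
group $\Gb$ \cite[Lemma 1.4]{AFGV}. We quote the following facts.

\begin{lema}\label{lem:known}
Suppose that $\dim\toba(\Oc_x,\rho)<\infty$.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item \cite{AZ} If $x^{-1}\in\Oc_x$, then $x$ has even order.
\item \cite{AF,FGV1} If $x^j\in\Oc_x$ and $x^{j^2}\neq x$ for some integer
$j$, then $x$ has even order.
\item \cite[Theorem 1.3]{ACG1} If $n\geq3$ and $(n,q)\neq(3,2)$, then
either $x$ is semisimple, or $q$ is even and $x$ is the image of a
transvection.
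\item \cite[Theorem 1.2]{AFGV}, \cite[Proposition 3.1]{FGV1},
\cite[Theorem 1.6]{FGV2} If $n=2$ and $q>3$, then $q\notin\{4,5,9\}$ and
$x$ is semisimple. \qed
\end{enumerate}
\end{lema}

\subsection{Proof of Theorem \ref{thm:hopf}}
Suppose that $\dim\toba(\Oc_x,\rho)<\infty$. Then $x\neq e$ by
Lemma \ref{lem:known} (a), and $\Oc_x$ is not of type C by
Theorem \ref{thm:C}. If $x=\pi(T)$ is irreducible, then $T$ lies in the
group of elements of norm $1$ of the field $\F_q[T]$. This group contains
$\ker\pi$, so the order of $x$ divides
\[
\ell=\frac{q^n-1}{(q-1)\gcd(n,q-1)}.
\]

(1) For $q$ even, the class of transvections contains the involutions of
$\SL_3(2)\simeq\PSL_2(7)$, so it is of type C by Lemma \ref{lem:two}.
Hence $x$ is semisimple by Lemma \ref{lem:known} (c), and irreducible by
Theorem \ref{thm:main}.

The number $\ell$ is odd. Indeed, $1+q+\dots+q^{n-1}$ is odd if $n$ is odd
or $q$ is even, and it has the same $2$-part as $n$ if $q\equiv1\bmod4$.
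So $x$ has odd order, and we may choose its lift $T$ of odd order.
Since $x^q\in\Oc_x$ by \S\ref{subsec:matrices}, Lemma \ref{lem:known} (b)
gives $T^{q^2}=\lambda T$ with $\lambda\in\F_q^\times$. The order $k$ of
$\lambda$ is odd and divides $q-1$.

Let $\eta$ be an eigenvalue of $T$. Its conjugates over $\F_{q^2}$ are the
$\lambda^i\eta$, $0\leq i<k$, and their product is $\eta^k$ because $k$ is
odd. So the norm of $\eta$ from $\F_{q^2}(\eta)$ to $\F_q$ is
$\eta^{k(q+1)}$. This norm is a power of $\det T=1$. Hence
$\eta^{q^2-1}=1$, which is impossible as $\eta$ has degree $n>2$ over
$\F_q$.

(2) By Lemma \ref{lem:known} (d), $x$ is semisimple and
$q\notin\{4,5,9\}$. A matrix in $\SL_2(q)$ and its inverse have the same
characteristic polynomial, so $x^{-1}\in\Oc_x$. By Lemma \ref{lem:known}
(a), $x$ has even order; in particular $q$ is odd. By
Theorem \ref{thm:main}, $x$ is irreducible of order greater than $2$.
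Its order divides $\ell=(q+1)/2$, whence $q\equiv3\bmod4$. \qed

\end{document}
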